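\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Beating First Fit for online two-dimensional vector packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vector packing is the variant of bin packing in which items are $d$-dimensional vectors, and a bin has unit capacity in every coordinate. We consider its online version under the asymptotic competitive ratio. In two dimensions, the best upper bound since 1976 has been $2.7$, the ratio of First Fit. We design a deterministic algorithm whose ratio is at most $2.52$. The analysis is nearly tight, as the ratio of this algorithm is at least $2.5$. In dimensions $d\geq 3$, where First Fit has ratio $d+0.7$, the same algorithm achieves $d+0.55+\eps$ for any $\eps>0$.
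\end{abstract}

\section{Introduction}\label{intro}
An input of vector packing (VP) in dimension $d\geq 2$ is a list of items, each of which is a non-zero vector in $[0,1]^d$. The items must be split into a minimum number of bins, so that the sum of the items of any bin is at most $1$ in every coordinate. The coordinates stand for resources that cannot replace one another, such as the memory and the processing power of a server. The case $d=2$ contains bin packing with cardinality constraints, where a bin may hold at most $k$ items: that problem is obtained by setting the second component of every item to $\frac 1k$.

An online algorithm assigns each item to a bin before it sees the next one, and it never moves a packed item. We write $A(L)$ for the number of bins of algorithm $A$ on input $L$. We fix an optimal packing $OPT$, and write $OPT(L)$ for its number of bins. The asymptotic competitive ratio of $A$ is $\lim_{N\to\infty}\sup\{A(L)/OPT(L): OPT(L)\geq N\}$. All ratios below are asymptotic unless we say otherwise.

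First Fit (FF) puts an item into the earliest bin that has room for it. Kou and Markowsky \cite{KM77} proved an upper bound of $d+1$ on its ratio, and Garey, Graham, Johnson, and Yao \cite{GGJY76} found the exact value, $d+0.7$. Later progress was made on lower bounds. Galambos, Kellerer, and Woeginger \cite{GKW93} gave bounds that tend to $2$ as $d$ grows, and Balogh et al.~\cite{BBDEL20} proved a lower bound of $2.03731$ for $d=2$. For $d=3$ there is a lower bound of $\frac 94$ \cite{BCEL21}. A lower bound of $\Omega(d/\log^2 d)$ was shown first for the absolute ratio \cite{ACKS13}, and then for the asymptotic one \cite{BCEL21}. The question whether some online algorithm is better than FF was left open even for $d=2$, and both \cite{BCEL21} and \cite{NV22} list FF as the best known algorithm. Smaller ratios for $d=2$ were obtained only under additional assumptions. Azar et al.~\cite{ACFR16} approach $\frac 43$ when all components are sufficiently small. Nilsson and Vujovic \cite{NV22} achieve $\frac 52$ using a logarithmic number of advice bits from an oracle that knows the whole input.

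We answer the question affirmatively. For $d=2$ we give a deterministic algorithm of ratio at most $2.52$, which handles arbitrary items and uses no advice. The algorithm is defined for every $d$, and for $d\geq 3$ we prove the bound $d+0.55+\eps$ (see Table \ref{tab}). The optimal ratio for $d=2$ remains unknown. Our additive constant is large, so we do not improve the bounds on the absolute ratio.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{||c|c|c|c||}
\hline\hline
Value of $d$ & known LB & prev. UB \cite{GGJY76} & new UB\\
\hline
$2$ & $2.03731$ \cite{BBDEL20} & $2.7$ & $2.52$\\
\hline
$3$ & $2.25$ \cite{BCEL21} & $3.7$ & $3.55+\eps$\\
\hline
$4$ & $2.25$ \cite{BCEL21} & $4.7$ & $4.55+\eps$\\
\hline\hline
\end{tabular}
\caption{\label{tab}Lower bounds (LB) and upper bounds (UB) on the asymptotic competitive ratio of deterministic algorithms for VP in low dimensions.}
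\end{table}

Our starting point is the work of D\'osa and Epstein \cite{DE14} on cardinality constraints. They show that FF has ratio $2.7-\frac 3k$ for $k\geq 10$. In the bad input, FF first exhausts the second coordinate of many bins, and then receives the input of \cite{JDUGG74} on which it loses a factor of $1.7$. Their algorithm Thin and Fat, a simplification of an algorithm of Babel et al.~\cite{BCKK04}, has ratio $2$. It deliberately keeps room for one more item in a bin, and it lets two bins that cannot be merged pay for each other. We use these two principles. We also use their method of assigning weights only after the output is known, together with their observation that a bin of $OPT$ has at most one item that FF packs alone.

Two difficulties arise for general vectors. There is no fixed amount of room that suffices for one more item, and leaving room next to an item of size close to $\frac 12$ wastes half of a bin. We therefore group items into blocks of two sizes, which are mixed so that the average size is $\frac 23$. Reserving space in a fixed proportion of the bins is an idea of Yao \cite{Yao80} and of Lee and Lee \cite{LL85}, and grouping small vectors by direction appears in \cite{ACFR16}. In the analysis, every coordinate receives a price that depends on the output. We show that suitable prices exist using the lemma of Knaster, Kuratowski, and Mazurkiewicz \cite{KKM29}.

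The algorithm is defined in Section \ref{alg}. It is analyzed in Section \ref{ana}, where the cases $d=2$ and $d\geq 3$ are obtained from one argument by different choices of a parameter.

\section{The algorithm}\label{alg}
The algorithm $A_K$ has a parameter $K$, which is a positive multiple of $6$. The {\it size} of an item is its largest component, and its {\it class} is the index of this component (ties are broken arbitrarily). An item is {\it large} if its size is above $\frac 12$, and otherwise it is {\it small}.

Consider a small item $v$ of size $x$. Its {\it direction} is the vector $g$ with $g_j=\lceil Kv_j/x\rceil/K$. Thus $g$ is equal to $1$ in the coordinate of the class, and
\begin{equation}\label{dir}
v_j\leq xg_j\leq v_j+\frac xK \qquad \text{for } 1\leq j\leq d.
\end{equation}
If $x\leq \frac 1K$, then the {\it length} of the item is $x$ and its {\it step} is $\frac 1K$. Otherwise, its length and its step are both $\lceil K^2x\rceil/K^2$, which is in $(\frac 1K,\frac 12]$. The {\it type} of a small item consists of its class, direction, and step. The number of types is $T\leq dK^2(K+1)^{d-1}$.

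Small items are packed into {\it blocks}. A block belongs to one type, and it has the class of this type. A block of size $t$ and direction $g$ occupies the vector $tg$ in its bin from the moment it is created, and it accepts items of its type whose total length is at most $t$. A type with step $h$ has {\it thin} blocks, of size $t^-=h\lfloor \frac 2{3h}\rfloor$, and {\it fat} blocks, of size $t^+=t^-+h$. Either $t^-=h\leq\frac 12$, or $h\leq \frac{t^-}2\leq \frac 13$. In both cases,
\begin{equation}\label{sizes}
\tfrac 13<t^-\leq \tfrac 23<t^+\leq \min\{1,2t^-\}.
\end{equation}
The {\it balance} of a type is the sum of $t-\frac 23$ over the sizes $t$ of its blocks created so far.

Large items and blocks are called {\it pieces}. The {\it load} of a bin is the sum of the vectors of its pieces. To {\it place} a piece means to put it into the earliest bin that has no piece of the same class and whose load remains at most $1$ in every coordinate. If there is no such bin, a new one is opened. An arriving item is treated as follows.

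\medskip
\noindent 1. If the item is large, place it.

\noindent 2. If the item is small, and the most recent block of its type can accept it, add it to that block.

\noindent 3. Otherwise, create a new block of its type, which is fat if the balance of the type is negative, and thin if it is not. Place the block, and add the item to it.
\medskip

The packing is valid by (\ref{dir}). By (\ref{sizes}), every balance stays in $[-\frac 13,\frac 13]$. A type with step $\frac 1K$ has $t^-=\frac 23$, so all its blocks are thin.

\begin{claim}\label{volume}
In every coordinate, the sum of all pieces is at most $(1+\frac 2K)(1+\frac dK)OPT(L)+T$.
\end{claim}
\begin{proof}
The last blocks of the types contribute at most $T$. The size of any other block is at most $1+\frac 2K$ times the total size of its items. Indeed, if the step is above $\frac 1K$, then the block is exactly full, and a length is at most $1+\frac 1K$ times the corresponding size. If the step is $\frac 1K$, then the items have total size above $\frac 23-\frac 1K$, and $(1+\frac 2K)(\frac 23-\frac 1K)\geq \frac 23$ for $K\geq 6$. The claim now follows from (\ref{dir}), since the items sum to at most $OPT(L)$ in each coordinate, and so their total size is at most $d\cdot OPT(L)$.
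\end{proof}

\section{Analysis of the asymptotic competitive ratio}\label{ana}
We first give an example, which limits what any analysis of $A_K$ can achieve.

\begin{proposition}
For $d=2$ and every $K$, the asymptotic competitive ratio of $A_K$ is at least $\frac 52$.
\end{proposition}
\begin{proof}
Let $N$ be even. Present $N$ items $(1-\frac 1{2K},0)$ and $KN$ items $(\frac 1{2K^2},\frac 1K)$. They fit into $N$ bins. The algorithm forms $\frac{3N}2$ blocks with vector $(\frac 2{3K},\frac 23)$. Each of them needs a bin of its own, and so does each large item.
\end{proof}

We turn to upper bounds. Fix an input $L$ and the output of $A_K$. A piece that is alone in its bin is called a {\it single}. The {\it side} of a piece is its largest component outside the coordinate of its class.

\begin{claim}\label{conflict}
If $S$ is a single, and $B$ is a non-empty bin with no piece of the class of $S$, then the sum of $S$ and the load of $B$ exceeds $1$ in some coordinate. Consequently, no bin of $OPT$ contains two large singles.
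\end{claim}
\begin{proof}
If $B$ was opened before the bin of $S$, then $S$ did not fit into $B$. Otherwise, the first piece of $B$ did not fit with $S$. Two large items of one bin of $OPT$ have different classes and fit together, so they cannot both be singles.
\end{proof}

A single is {\it short} if its size is at most $\frac 23$. Let $s$ be the minimum of $\frac 13$ and the sides of all short singles. If $s<\frac 13$, let $Q$ be a short single of side $s$, and rename the coordinates so that $Q$ has class $1$. Applying Claim \ref{conflict} to $Q$ gives the following.

\begin{claim}\label{withQ}
If $s<\frac 13$, then every non-empty bin with no piece of class $1$ has load above $\frac 13$ in coordinate $1$, or load above $1-s$ in another coordinate.
\end{claim}

\subsection{The weights}
The weights depend on a parameter $\theta\geq 0$, which will be chosen as a function of $s$. In a bin with several pieces, a piece of class $1$ will have weight at least $\frac 12+\theta$, and any other piece will have weight at least $\frac 12-\theta$. Thin blocks of the other classes can then pass a part of their weight to the fat blocks of their types. Let
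\[
\delta=1-3s,\qquad \kappa=\theta\delta,\qquad \rho=1-\kappa,\qquad u=\frac{\rho s}{1-s}.
\]
We call $\theta$ {\it admissible} if $\kappa\leq \frac 14$ and $u+\theta\leq \frac 12$, and, in the case $d\geq 3$, also $\theta\leq\min\{\frac 1{10},\frac \delta 6\}$. From now on $\theta$ is admissible. Observe that $\kappa\leq\theta\leq\frac 12$ and $(\rho+u)(1-s)=\rho$. If $s=\frac 13$, then $\rho=1$, $u=\frac 12$, and $\theta=0$.

Let $\Delta=\{\xi\in[0,1]^d:\sum_i\xi_i=1\}$. Given $\xi\in\Delta$, let $e_i=u\xi_i$ and $a=e_2+\cdots+e_d=u-e_1$. The {\it prices} of the coordinates are
\[
\lambda_1=\max\left\{1+\theta+e_1,\ \tfrac 32(1-a)\right\},\qquad \lambda_i=\rho+e_i\quad\text{for } i\geq 2.
\]
They all lie in $[\rho,\frac 32]$. A piece $P$ of class $i$ and size $t$ has {\it side price} $z(P)=\sum_{j\neq i}\lambda_jP_j$ and {\it price} $\pi(P)=\lambda_it+z(P)$.

The weight of a large item is its price plus a bonus, which is
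\[
\begin{cases}
\max\{0,\ 1-\frac{\lambda_1}2-(\rho+a)s\} & \text{for a single of class } 1,\\
\max\{0,\ \frac 12+\theta-\frac{\lambda_1}2\} & \text{for a non-single of class } 1,\\
\kappa & \text{for a single of another class},\\
0 & \text{for a non-single of another class}.
\end{cases}
\]
A block $P$ of class $i$ and size $t$ has two candidate weights. Its {\it flat weight} is $\frac 23\lambda_i+z(P)$. Its {\it tilted weight} is $\pi(P)-\theta(3t-2)$ if $i=1$, and $\pi(P)+\theta(3t-2)$ if $i\geq 2$. One of the two will be selected for each type.

\begin{claim}\label{prices}
We have $2\lambda_i+\lambda_1\geq 3$ for every $i\geq 2$. If $d\geq 3$, then also $2\rho+\lambda_1\geq 3$.
\end{claim}
\begin{proof}
For $d=2$, we get $2\lambda_2+\lambda_1\geq 2(\rho+a)+\frac 32(1-a)\geq 3$, since $\rho\geq\frac 34$. For $d\geq 3$ it suffices to show $\lambda_1\geq 1+2\kappa$. If $s\geq\frac 16$, then $2\kappa\leq\theta$, and this holds. Otherwise $a\leq u\leq \frac 15$, so $\lambda_1\geq\frac 65$, while $\kappa\leq\frac 1{10}$.
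\end{proof}

\begin{claim}\label{flat}
A single block of class $i\geq 2$ and size at most $1-s$ has flat weight at least $1$.
\end{claim}
\begin{proof}
If $s<\frac 13$, then its first component is above $\frac 13$ by Claim \ref{withQ}, and we apply Claim \ref{prices}. If $s=\frac 13$, then it is short, so its side is at least $\frac 13$, and all prices are at least $1$.
\end{proof}

\subsection{Choosing the prices}
We say that a single is {\it paid} at $\xi$ if it is a large item of weight at least $1$, or a block of flat weight at least $1$, or a fat block of tilted weight at least $1$.

\begin{claim}\label{unpaid}
Let $S$ be an unpaid single of class $i$, size $t$, and side $c$. Then $t+c<1$ and $\lambda_i(1-t)\geq e_i$. If $i\geq 2$, then $\pi(S)<\rho$.
\end{claim}
\begin{proof}
Let $i\geq 2$. If $S$ is large, then $\pi(S)+\kappa<1$. If $S$ is a block, then $t>1-s$ by Claim \ref{flat}. So it is fat, and $\theta(3t-2)\geq\kappa$, which again gives $\pi(S)+\kappa<1$. Thus $\pi(S)<\rho$. The other two assertions follow from $\pi(S)\geq\rho(t+c)$ and $\pi(S)\geq\lambda_it$.

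Let $i=1$. The price of a thin block is at most its flat weight, so in all cases
\begin{equation}\label{classone}
\pi(S)<1+\theta\max\{0,3t-2\}\leq 1+\theta.
\end{equation}
Hence $\lambda_1(1-t)>\lambda_1-1-\theta\geq e_1$. If $t+c\geq 1$, then $t\geq \frac 12$, and $\pi(S)\geq(1+\theta)t+(1-\theta)(1-t)=1+\theta(2t-1)$. This contradicts (\ref{classone}), as $2t-1\geq\max\{0,3t-2\}$.
\end{proof}

The lemma of \cite{KKM29} states the following. If $C_1,\ldots,C_d$ are closed subsets of $\Delta$, and every $\xi\in\Delta$ belongs to $C_i$ for some $i$ with $\xi_i>0$, then the sets $C_i$ have a common point.

\begin{lemma}\label{kkm}
There is a point $\xi\in\Delta$ at which all singles are paid.
\end{lemma}
\begin{proof}
Let $C_i$ be the set of points at which all singles of class $i$ are paid. It is closed, since prices and bonuses are continuous in $\xi$. It suffices to verify the condition of \cite{KKM29}. Suppose that it fails at $\xi$. Then for every $i$ with $\xi_i>0$ we can select an unpaid single $S^i$ of class $i$. Let $t_i$ be its size. Let $P$ be a selected single of minimum size, and denote its class by $m$ and its size by $t$.

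Consider a selected single $S^i$ with $i\neq m$. By Claim \ref{unpaid}, every coordinate $k\neq i$ satisfies $S^i_k<1-t_i\leq 1-t\leq 1-P_k$. By Claim \ref{conflict}, the sum of the two singles therefore exceeds $1$ in coordinate $i$, that is, $P_i>1-t_i$. Using Claim \ref{unpaid} again, and $e_i=0$ whenever $\xi_i=0$, we find
\begin{equation}\label{credit}
\lambda_iP_i\geq e_i\qquad\text{for every } i\neq m.
\end{equation}
We reach a contradiction in each of three cases. In the first two, we contradict Claim \ref{unpaid} by showing $\pi(P)\geq\rho$.

\smallskip
\noindent{\bf Case 1.} $m\geq 2$ and $t\geq 1-s$. By (\ref{credit}),
\[
\pi(P)\geq(\rho+e_m)(1-s)+u-e_m\geq(\rho+u)(1-s)=\rho.
\]

\noindent{\bf Case 2.} $m\geq 2$ and $t<1-s$. By Claim \ref{flat}, $P$ is a large item. If $s<\frac 13$, then $P_1>\frac 13$ by Claim \ref{withQ}, and (\ref{credit}) gives
\[
\pi(P)\geq\frac{\rho+e_m}2+\frac{\lambda_1}3+a-e_m\geq\frac{\rho+a}2+\frac{1-a}2\geq\rho.
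\]
If $s=\frac 13$, then $P$ is short, so $P_j\geq\frac 13$ for some $j\neq m$. Here $\lambda_i\geq 1+e_i$ for all $i$, and
\[
\pi(P)\geq\frac{1+e_m}2+\frac{1+e_j}3+u-e_m-e_j\geq\frac 56+\frac u3=1=\rho.
\]

\noindent{\bf Case 3.} $m=1$. By (\ref{credit}), $z(P)\geq a$, and so $\frac 23\lambda_1+z(P)\geq 1$. As $P$ is unpaid, it must be a large item of size below $\frac 23$. Thus $P$ is short, and $P_j\geq s$ for some $j\geq 2$. We get $z(P)\geq(\rho+e_j)s+a-e_j\geq(\rho+a)s$. Then $\pi(P)\geq\frac{\lambda_1}2+(\rho+a)s$, and with its bonus $P$ has weight at least $1$, so it is paid.
\end{proof}

\subsection{The weights of bins and the resulting bound}
Fix a point $\xi$ as in Lemma \ref{kkm}. A type is {\it tilted} if it has a fat single whose flat weight is below $1$, and otherwise it is {\it flat}. Blocks of tilted types receive their tilted weights, and blocks of flat types receive their flat weights. Let $W$ be the total weight of all pieces.

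\begin{claim}\label{floors}
Every piece of class $1$ has weight at least $\frac 12+\theta$, and every other piece has weight at least $\frac 12-\theta$.
\end{claim}
\begin{proof}
A non-single large item of class $1$ has the required weight by its bonus, and a single one is paid. Any other large item has weight at least $\frac\rho2\geq\frac 12-\theta$. A flat weight is at least $\frac 23(1+\theta)\geq\frac 12+\theta$ in class $1$, and at least $\frac 23\rho\geq\frac 12$ in the other classes.

In a tilted type, a block of size $t$ has weight $\omega t+2\theta$ if the class is $1$, and $\omega t-2\theta$ otherwise, where $\omega$ depends only on the type. The fat blocks have weight at least $1$, since one of them is a paid single. So $\omega t^+\geq 1-2\theta\geq 0$ in the first case, and $\omega t^+\geq 1+2\theta$ in the second. The bounds for thin blocks follow from $t^-\geq \frac{t^+}2$.
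\end{proof}

\begin{lemma}\label{algbins}
Every bin of $A_K$ has weight at least $1$.
\end{lemma}
\begin{proof}
The flat weight of a thin block is at most that of a fat block of its type. As all singles are paid, tilted types have no thin singles, and every single has weight at least $1$. By Claim \ref{floors}, a bin with at least two pieces has weight at least $1$ if it has a piece of class $1$, or if $\theta=0$. In particular, we are done for $d=2$.

We are left with $d\geq 3$, $0<\theta\leq\min\{\frac 1{10},\frac\delta6\}$, and a bin $B$ with at least two pieces, none of class $1$. Here $s<\frac 13$ and $\rho\geq\frac 9{10}$. Every piece has weight at least $\frac 25$, a block of a flat type has weight at least $\frac 23\rho\geq\frac 35$, and a fat block of a tilted type has weight at least $1$. So we may assume that $B$ has exactly two pieces, each of which is a large item or a thin block of a tilted type.

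By Claim \ref{flat}, such a tilted type has $t^+>1-s$. Thus both pieces have sizes above $\frac{1-s}2=\frac{2+\delta}6$, and the weight of each is at least its price minus $\theta(1-\frac\delta2)$. It suffices to show that their total price is at least $1+2\theta-\kappa$. We use Claim \ref{withQ}. If the load of $B$ in coordinate $1$ is above $\frac 13$, then by Claim \ref{prices} the total price is at least
\[
\rho(1-s)+\frac{3-2\rho}3=1+\frac{\rho\delta}3\geq 1+2\theta\rho\geq 1+2\theta-\kappa.
\]
Otherwise, the load in some coordinate $k$ is above $1-s$. One of the two pieces is not of class $k$, so the total price is at least $\frac 32\rho(1-s)=\rho+\frac{\rho\delta}2\geq\rho+3\theta\rho\geq 1+2\theta-\kappa$.
\end{proof}

It remains to bound $W$ using the bins of $OPT$. Let $\mu=\max\{1+\theta,\frac 32(1-u)\}$, and let
\[
R_1=\frac 74+\rho(1-s),\qquad R_2=1+\rho+\frac\mu2,\qquad R_3=\frac 32+u+\theta+\frac\mu2.
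\]

\begin{lemma}\label{main}
For every admissible $\theta$, we have $A_K(L)\leq(1+\frac 2K)(1+\frac dK)R\cdot OPT(L)+2dT$, where $R=(d-2)\rho+\max\{\frac 52,R_1,R_2,R_3\}$.
\end{lemma}
\begin{proof}
A bin of $OPT$ has at most one large item of class $1$, and by Claim \ref{conflict} it has at most one large single. Its total bonus is therefore at most
\[
b=\max\left\{1-\frac{\lambda_1}2-(\rho+a)s,\ \ \kappa,\ \ \kappa+\frac 12+\theta-\frac{\lambda_1}2\right\}.
\]
For a type of class $i$, the total weight of its blocks differs from their total price by its balance times $-\lambda_i$ or $\pm3\theta$, hence by at most $\frac 12$. By Lemma \ref{algbins} and Claim \ref{volume},
\[
A_K(L)\leq W\leq\Bigl(\sum_i\lambda_i\Bigr)\Bigl(\bigl(1+\tfrac 2K\bigr)\bigl(1+\tfrac dK\bigr)OPT(L)+T\Bigr)+b\cdot OPT(L)+\frac T2.
\]
Since $\sum_i\lambda_i\leq\frac{3d}2$, it suffices to prove $\sum_i\lambda_i+b\leq R$. We have
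\[
\sum_i\lambda_i+b=(d-2)\rho+\max\left\{1+(\rho+a)(1-s)+\frac{\lambda_1}2,\ \ 1+a+\lambda_1,\ \ \frac 32+a+\theta+\frac{\lambda_1}2\right\}.
\]
The price $\lambda_1$ is a convex function of $a\in[0,u]$. So is the entire expression, and we only need to examine the endpoints. For $a=0$ we have $\lambda_1=\frac 32$, as $u+\theta\leq\frac 12$, and the three terms are $R_1$, $\frac 52$, and $\frac 94+\theta\leq R_3$. For $a=u$ we have $\lambda_1=\mu$, and they are $R_2$, $1+u+\mu\leq\frac 52$, and $R_3$.
\end{proof}

\subsection{The case $\boldsymbol{d=2}$}
We show that for every $s\in[0,\frac 13]$ there is an admissible $\theta$ with $R\leq\frac{151}{60}$.

\medskip
\noindent{\bf Case 1.} $s\geq\frac{14}{59}$. Let $\theta=0$. Then $\rho=1$ and $\frac{14}{45}\leq u\leq\frac 12$, so $\theta$ is admissible and $\mu\leq\frac{31}{30}$. We get $R_1\leq\frac{11}4-\frac{14}{59}<\frac{151}{60}$, $R_2\leq\frac{151}{60}$, and $R_3=\max\{2+u,\frac 94+\frac u4\}\leq\frac 52$.

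\medskip
\noindent{\bf Case 2.} $s<\frac{14}{59}$. Write $s=\frac{60r}{46+105r}$, where $0\leq r<\frac{14}{45}$. Then $\delta=\frac{46-75r}{46+105r}$. Let
\[
\theta=\frac{(14-45r)(46+105r)}{60(46-75r)}.
\]
Substituting gives $\kappa=\frac{14-45r}{60}$, $\rho=\frac{46+45r}{60}$, and $u=r$. In particular, $\kappa+\frac{3u}4=\frac 7{30}$. We also have
\begin{align*}
60(46-75u)\left(\tfrac 12-\tfrac{3u}2-\theta\right)&=11475u^2-5790u+736,\\
60(46-75u)\left(\tfrac 4{15}-\tfrac u4-\theta\right)&=5850u^2-1290u+92.
\end{align*}
The discriminants of these polynomials are $-258300$ and $-488700$, so both are always positive. The first identity gives $\theta\leq\frac 12-\frac{3u}2$. Hence $\theta$ is admissible and $\mu=\frac 32(1-u)$. Therefore
\[
R_2=\frac{11}4-\kappa-\frac{3u}4=\frac{151}{60},\qquad R_1=\frac{11}4-\kappa-u(1-s)\leq R_2,
\]
where we used $s\leq\frac 14$. The second identity gives $R_3=\frac 94+\theta+\frac u4\leq\frac 94+\frac 4{15}=\frac{151}{60}$.

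\medskip
By Lemma \ref{main}, every input satisfies $A_K(L)\leq\frac{151}{60}(1+\frac 2K)^2OPT(L)+4T$.

\begin{theorem}
For $d=2$, the asymptotic competitive ratio of $A_K$ is at most $\frac{151}{60}(1+\frac 2K)^2$. For $K=3600$ this is below $2.52$.
\end{theorem}

\subsection{The case $\boldsymbol{d\geq 3}$}
Let $\theta=\min\{\frac 1{10},\frac\delta6\}$. As $u\leq\frac{3s}2$, we have $u+\frac{3\theta}2\leq\frac{3s}2+\frac{1-3s}4\leq\frac 12$, so $\theta$ is admissible. We show that $R\leq d+\frac{11}{20}$. Since $(d-2)\rho\leq d-2-\kappa$, it suffices to prove $R_j-\kappa\leq\frac{51}{20}$ for $j=1,2,3$. We have $R_3=\max\{2+u+\frac{3\theta}2,\frac 94+\theta+\frac u4\}\leq\frac 52$, and
\[
R_1-\kappa=\frac{11}4-2\kappa-\rho s,\qquad R_2-\kappa=\max\left\{\frac 52+\frac\theta2-2\kappa,\ \ \frac{11}4-2\kappa-\frac{3u}4\right\}.
\]
As $\frac 52+\frac\theta2\leq\frac{51}{20}$, it remains to verify
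\begin{equation}\label{last}
2\kappa+\min\left\{\rho s,\frac{3u}4\right\}\geq\frac 15.
\end{equation}
If $\delta\geq\frac 35$, then $\theta=\frac 1{10}$ and $2\kappa=\frac 15-\frac{3s}5$. The minimum is at least $\frac 34\rho s\geq\frac{27s}{40}$, so (\ref{last}) holds. Otherwise, $s>\frac 2{15}$ and $\kappa=\frac{\delta^2}6<s$, which implies $u\geq s$. The minimum is then at least $\frac{3s}4$, and the left side of (\ref{last}) is at least $\frac{\delta^2}3+\frac{1-\delta}4\geq\frac{13}{64}>\frac 15$.

By Lemma \ref{main}, every input satisfies $A_K(L)\leq(d+\frac{11}{20})(1+\frac 2K)(1+\frac dK)OPT(L)+2dT$.

\begin{theorem}
For every $d\geq 3$ and $\eps>0$, if $K$ is sufficiently large, then the asymptotic competitive ratio of $A_K$ is at most $d+0.55+\eps$.
\end{theorem}

\end{document}
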